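\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\E{\mathbb E}
\def\Pb{\mathbb P}
\def\En{\mathscr E}
\def\Id{\mathrm{Id}}
\def\qf{\mathfrak q}
\def\tr{\operatorname{tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Extremal functions in higher-order affine Sobolev inequalities:
the endpoint $p=1$ and sharp constants for $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the affine Sobolev inequality of order $s$ holds, has extremal functions, and has relatively compact minimizing sequences in the whole range $s>0$, $1\le p<N/s$. When $p=1$ and $s\ge2$ is an integer, the inequality itself was open. For $p=2$, we find the best constant and all the extremal functions beyond the known range $s\le1$: when the critical exponent is an even integer, for every $s$ in all sufficiently large dimensions, and for $s$ close to $1$ in every dimension.
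\end{abstract}

\section{Introduction}

This article continues the study of affine Sobolev inequalities of arbitrary order, begun by Bullion-Gauthier in \cite{BG1,BG2}. Throughout, $N\ge2$, $s>0$, $1\le p<N/s$, $q:=Np/(N-sp)$, and $\Sp:=\Sp^{N-1}$, with surface measure $\sigma$. For $f:\R^N\to\R$ and $\xi\in\R^N$, set
\[
h_f(\xi):=\int_0^\infty t^{-sp-1}\big\|\Delta_{t\xi}^{\lfloor s\rfloor+1}f\big\|_{L^p}^p\,dt
\quad\text{if } s\notin\mathbb N,\qquad
h_f(\xi):=\|\partial_\xi^sf\|_{L^p}^p\quad\text{if } s\in\mathbb N,
\]
where $\Delta_zf:=f(\cdot+z)-f$. The affine energy of $f$ is
\[
\En_{s,p}(f):=\Big(\int_\Sp h_f^{-N/sp}\,d\sigma\Big)^{-s/N}.
\]
We work in $X:=L^q\cap\dot W^{s,p}$, except when $s$ is an integer and $p=1$. In that case, $X$ consists of the $f\in L^q$ such that $D^sf$ is a finite measure, and $h_f(\xi)$ is the total variation of $\partial^s_\xi f$. The best constant in the affine Sobolev inequality $S\|f\|_{L^q}\le\En_{s,p}(f)$ is
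\be\label{S}
S:=\inf\{\En_{s,p}(f);\ f\in X,\ \|f\|_{L^q}=1\}.
\ee

For $s\le 1$, the sharp inequality is due to Zhang \cite{Z}, Lutwak, Yang, and Zhang \cite{LYZ}, Wang \cite{W}, and Haddad and Ludwig \cite{HL1,HL2}. Stability results in this range can be found in \cite{Ng,FLZ,FLY}. For $s>1$, it is proved in \cite{BG1} that $S>0$, possibly except when $s$ is an integer and $p=1$. According to the main theorem of \cite{BG2}, $S$ is attained if $p>1$ or $s\notin\mathbb N$, and minimizing sequences are relatively compact in $\dot W^{s,p}$, up to affine maps, if $p>1$. To our knowledge, neither the value of $S$ nor an extremal function was known for any $s>1$.

Our first result removes all the restrictions on $(s,p)$. For $A\in\mathrm{GL}_N$ and $b\in\R^N$, write $f_{A,b}(x):=|\det A|^{1/q}f(Ax+b)$.

\begin{theo}\label{T1}
Let $s>0$ and $1\le p<N/s$. Then $S>0$ and $S$ is attained. If $(f_n)$ is a minimizing sequence for \eqref{S}, then, after extraction and after replacing $f_n$ with a suitable $(f_n)_{A_n,b_n}$, it converges in $L^q$ to an extremal function $f$. Moreover:
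\begin{enumerate}[(1)]
\item if $p>1$ or $s\notin\mathbb N$, then $f_n\to f$ in $\dot W^{s,p}$;
\item if $p=1$ and $s\in\mathbb N$, then $D^sf_n\overset{*}{\rightharpoonup}D^sf$ and $h_{f_n}\to h_f$ uniformly on $\Sp$. In this case, $S$ is also the best constant for functions in $C_c^\infty$.
\end{enumerate}
\end{theo}

Measures cannot be avoided in (2), and norm convergence may fail: for $s=p=1$, the extremal functions are the multiples of indicator functions of ellipsoids \cite{W}, and their mollifications form minimizing sequences.

Our second result identifies the extremal functions when $p=2$. Let $\kappa_s:=1$ if $s\in\mathbb N$, and $\kappa_s:=\int_0^\infty t^{-2s-1}|e^{it}-1|^{2\lfloor s\rfloor+2}\,dt$ otherwise.

\begin{theo}\label{T2}
There exist an absolute constant $s_0>1$ and, for each $\bar s>1$, an integer $N_0(\bar s)$ with the following property. Let $p=2$ and $1<s<N/2$, and assume one of the conditions
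\begin{enumerate}[(a)]
\item $q=2N/(N-2s)$ is an even integer;
\item $s\le\bar s$ and $N\ge N_0(\bar s)$;
\item $s\le s_0$.
\end{enumerate}
Then $S=S_*$, where
\be\label{Sstar}
S_*^2:=\kappa_s\,\frac{\Gamma(s+\frac12)\,\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac N2-s)}\Big(\frac{|\Sp^N|}{|\Sp^{N-1}|}\Big)^{2s/N},
\ee
and the nonzero functions satisfying $\En_{s,2}(f)=S\|f\|_{L^q}$ are exactly
\be\label{bubble}
f(x)=c\,\big(1+|Ax+b|^2\big)^{s-N/2},\qquad c\ne0,\ A\in\mathrm{GL}_N,\ b\in\R^N.
\ee
\end{theo}

Thus, for each integer $s\ge2$, the problem is solved in dimensions $2s+1$, $2s+2$, $3s$, $4s$, and in all but finitely many of the other dimensions. We expect the conclusion to hold for all $1<s<N/2$, but we do not prove this, and we do not compute $N_0$ or $s_0$.

The argument in \cite{BG1} controls $D^sf$ by $N$ pure derivatives, which Ornstein's non-inequality \cite{O} forbids when $p=1$. In the proof of Theorem \ref{T1}, we use instead that $N$ pure derivatives still control $\|f\|_{L^q}$, and that $D^sf$ is controlled by the derivatives $\partial_\xi^sf$ with $\xi$ in any set of positive measure. We then rely on Lions's concentration-compactness method \cite{Lions} and, as in \cite{BG2}, on the reverse Minkowski inequality.

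Case (a) of Theorem \ref{T2} combines the Fourier rearrangement of Lenzmann and Sok \cite{LS} with the Lutwak--Zhang inequality \cite{LZ}. Centroid bodies were used for first-order affine inequalities in \cite{HJM}. Cases (b) and (c) use no rearrangement. We test the second variation with the conformal coordinates, as Frank and Lieb did in the Euclidean problem \cite{FL} (see also \cite{Case}). This yields an inequality for a log-concave measure attached to the extremal function, and we show that the opposite strict inequality holds unless this measure is radial. That step is modelled on the convexity of volume along shadow systems \cite{CG}, and on the use of the Brascamp--Lieb and Cram\'er--Rao inequalities by Nakamura and Tsuji \cite{NT}. In large dimensions it also requires a spectral gap, which we obtain from Bochner's formula, in the manner of \cite{CFM}, and from Klartag's bound on Poincar\'e constants \cite{K}.

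Section \ref{s2} contains preliminary results, and Theorem \ref{T1} is proved in Section \ref{s3}. Case (a) of Theorem \ref{T2} is treated in Section \ref{s4}, and cases (b) and (c) in Section \ref{s5}.

\section{Basic facts about affine energies}\label{s2}

The function $h_f$ is even and $sp$-homogeneous. With $K_f:=\{h_f\le1\}$, we have
\be\label{vol}
\En_{s,p}(f)=(N|K_f|)^{-s/N},\qquad h_{f_{A,b}}(\xi)=|\det A|^{-sp/N}h_f(A\xi).
\ee
Hence $f\mapsto f_{A,b}$ preserves $\En_{s,p}(f)$ and $\|f\|_{L^q}$. Translations and dilations, which correspond to $A=t\,\Id$, also preserve $h_f$.

Assume first that $p=1$. Let $|f|_s:=\int_\Sp h_f\,d\sigma$ (the $W^{s,1}$ semi-norm) if $s\notin\mathbb N$, and $|f|_s:=|D^sf|(\R^N)$ if $s\in\mathbb N$. We recall the Sobolev--Lorentz inequality \cite{Al,Pe}
\be\label{lorentz}
\int_0^\infty|\{|f|>a\}|^{1/q}\,da\le C|f|_s,\qquad\forall\, f\in X.
\ee
If $s\in\mathbb N$, then $h_f$ is $C|f|_s$-Lipschitz on $\Sp$. It is positive on $\Sp$ if $f\neq0$, since a function in $L^q$ that is polynomial along a family of parallel lines vanishes. Moreover, the Sobolev embeddings give $\|D^jf\|_{L^{q_j}}\le C|f|_s$ for $0\le j<s$, with $q_j:=N/(N-s+j)$. Fix $\zeta\in C_c^\infty(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and let $\zeta_{a,t}:=\zeta((\cdot-a)/t)$. By H\"older's inequality,
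\be\label{cut}
\sum_{j<s}\int|D^jf|\,|D^{s-j}\zeta_{a,t}|\le C\sum_{j<s}\|D^jf\|_{L^{q_j}(t\le|x-a|\le2t)}\to0\quad\text{as } t\to0\text{ or }\infty.
\ee

\begin{lemma}\label{pure}
Let $p=1$ and $s\in\mathbb N$. Then $\|f\|_{L^q}\le C\sum_{i=1}^Nh_f(e_i)$ for each $f\in X$, and the infimum \eqref{S} does not change if $X$ is replaced with $C_c^\infty$.
\end{lemma}

\begin{proof}
The symbol $(\xi_1^s,\dots,\xi_N^s)$ does not vanish for $\xi\ne0$, and its values at $e_1$ and $e_2$ are independent. The corresponding operator is therefore elliptic and canceling, and \cite[Theorem 1.3]{VS} gives
\[
\|D^{s-1}f\|_{L^{N/(N-1)}}\le C\sum_i\|\partial_i^sf\|_{L^1},\qquad\forall\, f\in C_c^\infty
\]
(see also \cite{Ko}). The Sobolev inequality then gives the first claim on $C_c^\infty$. If $f\in X$, then, by \eqref{cut}, suitable mollifications $f_n\in C_c^\infty$ of $\zeta_{0,n}f$ converge to $f$ in $L^q$ and satisfy $h_{f_n}\le h_f+o(1)$ uniformly on $\Sp$. Both claims follow.
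\end{proof}

\begin{lemma}\label{nonvan}
Let $p=1$, $\|f_n\|_{L^q}=1$, and $\sup_n|f_n|_s<\infty$. After translations, dilations, and extraction, $(f_n)$ converges in $L^1_{\rm loc}$ and a.e.\ to some $f\in X\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $l:=\lceil s\rceil$, let $\psi\in C_c^\infty(B(0,1))$ have integral $1$, and write $\psi_t:=t^{-N}\psi(\cdot/t)$. If $\varphi:=\sum_{j=1}^l(-1)^{j+1}\binom lj\psi_j$, then $f_n-\varphi_t*f_n=(-1)^l\int\psi(y)\Delta^l_{-ty}f_n\,dy$. Hence
\be\label{approx}
\|f_n-\varphi_t*f_n\|_{L^1}\le Ct^s|f_n|_s\le Ct^s.
\ee
By \eqref{lorentz},
\[
1=q\int_0^\infty a^{q-1}|\{|f_n|>a\}|\,da\le C\sup_{a>0}\big(a\,|\{|f_n|>a\}|^{1/q}\big)^{q-1}.
\]
After a dilation, we thus have $|\{|f_n|>2\}|\ge c>0$. Fix $t$ such that the right-hand side of \eqref{approx} is less than $c$. Then $\|\varphi_t*f_n\|_{L^\infty}>1$, and after a translation $|\varphi_t*f_n(0)|>1$. By \eqref{approx} and Ascoli's theorem, $(f_n)$ is relatively compact in $L^1_{\rm loc}$. Any limit $f$ belongs to $X$, by lower semicontinuity, and satisfies $|\varphi_t*f(0)|\ge1$.
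\end{proof}

Assume now that $p=2$. Then $X=\dot H^s$ and, with the unitary Fourier transform,
\be\label{planch}
h_f(\xi)=\kappa_s\int_{\R^N}|\xi\cdot\eta|^{2s}|\widehat f(\eta)|^2\,d\eta .
\ee

\begin{lemma}\label{ell}
Let $p=2$. If $K_f$ is an ellipsoid, then $\En_{s,2}(f)\ge S_*\|f\|_{L^q}$, and equality holds exactly for the functions \eqref{bubble}. Consequently, Theorem \ref{T2} holds as soon as $K_f$ is an ellipsoid for each extremal function $f$.
\end{lemma}

\begin{proof}
By \eqref{vol}, we may assume that $h_f$ is constant on $\Sp$. Averaging \eqref{planch} gives
\[
\En_{s,2}(f)^2=|\Sp^{N-1}|^{-2s/N}\,\kappa_s\,\frac{\Gamma(s+\frac12)\Gamma(\frac N2)}{\sqrt\pi\,\Gamma(\frac N2+s)}\int|\eta|^{2s}|\widehat f|^2 .
\]
By Lieb's theorem \cite{Lieb}, the last integral is at least $\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}|\Sp^N|^{2s/N}\|f\|_{L^q}^2$, with equality exactly for the functions \eqref{bubble} with $A$ a multiple of $\Id$. This proves the first assertion, and shows that $S\le S_*$. The second one follows, since extremal functions exist by \cite[Theorem 1.1]{BG2}.
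\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

The case $p>1$ is \cite[Theorem 1.1]{BG2}, so we let $p=1$ and write $\En:=\En_{s,1}$. The proof rests on two lemmas.

\begin{lemma}\label{position}
We have $S>0$. Moreover, there exists $C=C(N,s)$ such that, if $\|f\|_{L^q}=1$ and $\En(f)\le2S$, then some $g=f_{A,0}$ satisfies
\be\label{bounds}
|g|_s\le C\qquad\text{and}\qquad 1/C\le h_g\le C\ \text{ on }\Sp.
\ee
\end{lemma}

\begin{lemma}\label{split}
Let $f_n\to f$ be as in Lemma \ref{nonvan}, with each $f_n$ satisfying \eqref{bounds}. Along a subsequence, there exist $g_n\in X$ such that
\be\label{spl}
\|g_n\|_{L^q}^q\to1-\|f\|_{L^q}^q,\qquad\limsup_n\big(h_f+h_{g_n}-h_{f_n}\big)(\xi)\le0,\quad\forall\,\xi\in\Sp.
\ee
If $s\notin\mathbb N$, one may take $g_n=f_n-f$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}, assuming Lemmas \ref{position} and \ref{split}]
Let $(f_n)$ be a minimizing sequence. By Lemmas \ref{position} and \ref{nonvan}, we may assume that Lemma \ref{split} applies, with $a:=\|f\|_{L^q}^q\in(0,1]$. By \eqref{bounds} and \eqref{spl}, the positive part of $h_{f_n}^{-N/s}-(h_f+h_{g_n})^{-N/s}$ is bounded and tends to $0$ pointwise. Dominated convergence and the reverse Minkowski inequality in $L^{-N/s}(\Sp)$ yield
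\[
S\ge\limsup_n\Big(\int_\Sp(h_f+h_{g_n})^{-N/s}\Big)^{-s/N}\ge\En(f)+\limsup_n\En(g_n)\ge S\big(a^{1/q}+(1-a)^{1/q}\big).
\]
Since $q>1$, this forces $a=1$ and $\En(f)=S$. Thus $f$ is extremal, and $f_n\to f$ in $L^q$ by the Brezis--Lieb lemma \cite{BL}.

The positive part of $h_{f_n}^{-N/s}-h_f^{-N/s}$ also tends to $0$ in $L^1(\Sp)$, and the integral of this difference tends to $0$. After extraction, we therefore have $h_{f_n}\to h_f$ a.e. If $s\in\mathbb N$, the functions $h_{f_n}$ are uniformly Lipschitz, so the convergence is uniform. With Lemma \ref{pure}, this gives (2). If $s\notin\mathbb N$, then $h_{f_n-f}\to0$ a.e.\ by \eqref{spl}, and $h_{f_n-f}\le2C$. Hence $|f_n-f|_s\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{position}]
If $s\notin\mathbb N$, then \cite[Theorems 1.3 and 1.4]{BG1} provide $A\in\mathrm{SL}_N$ such that $h_{f\circ A}$ is comparable on $\Sp$ to $|f\circ A|_s$, with constants depending only on $N$ and $s$. It is thus comparable to $\En(f)$, and the lemma follows from the Sobolev inequality.

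Let $s\in\mathbb N$ and $\|f\|_{L^q}=1$. Choose $u_1,\dots,u_N$ in the compact set $K_f$ so as to maximize $|\det(u_1,\dots,u_N)|$, and let $A$ be the matrix with these columns. The function $v:=|\det A|\,f\circ A$ equals $tf_{A,0}$, with $t=\|v\|_{L^q}$, and $K_v=A^{-1}K_f$. By Cramer's rule and maximality,
\be\label{cube}
e_1,\dots,e_N\in K_v\subset[-1,1]^N.
\ee
Lemma \ref{pure} gives $t\le C$, and \eqref{vol} gives $t\En(f)=\En(v)\ge(N2^N)^{-s/N}$. Hence $S>0$.

If moreover $\En(f)\le2S$, then $t\ge c$ and $\En(v)\le C$, so that $|K_v|\ge\kappa$ for some $\kappa=\kappa(N,s)>0$. For a symmetric $s$-linear form $P$, write $P(\xi):=P(\xi,\dots,\xi)$. There exists $\varepsilon>0$ such that
\[
\big|\{\xi\in[-1,1]^N;\ |P(\xi)|\le\varepsilon\}\big|\le\kappa/2\qquad\text{whenever }\|P\|=1 .
\]
Otherwise, by compactness, a nonzero polynomial would vanish on a set of positive measure. Writing $D^sv=P_x\,|D^sv|$ with $\|P_x\|=1$, we obtain
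\[
2^N\ge\int_{K_v}h_v\,d\xi=\int_{\R^N}\int_{K_v}|P_x(\xi)|\,d\xi\,d|D^sv|(x)\ge\frac{\varepsilon\kappa}2\,|v|_s .
\]
Finally, $N^{-s/2}\le h_v\le |v|_s$ on $\Sp$, the lower bound being a consequence of \eqref{cube}. Dividing $v$ by $t$, we get \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Let $w_n:=f_n-f$. By the Brezis--Lieb lemma, $\|w_n\|_{L^q}^q\to1-\|f\|_{L^q}^q$. If $s\notin\mathbb N$, the same lemma, applied in $L^1(t^{-s-1}dt\,dx)$ to $\Delta_{t\xi}^{\lfloor s\rfloor+1}f_n(x)$, gives $h_{f_n}(\xi)-h_{w_n}(\xi)\to h_f(\xi)$ for each $\xi$, and we are done.

Let $s\in\mathbb N$. By Rellich's theorem, $D^jw_n\to0$ in $L^1_{\rm loc}$ for $j<s$. After extraction, $|w_n|^q\,dx\overset*\rightharpoonup\alpha$ and $|D^sw_n|\overset*\rightharpoonup\beta$. The Sobolev inequality for $\varphi w_n$ gives $\|\varphi\|_{L^q(\alpha)}\le C\|\varphi\|_{L^1(\beta)}$ for each $\varphi\in C_c^\infty$. By \cite[Lemma I.2]{Lions}, $\alpha$ is purely atomic.

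Let $\delta>0$, and pick a finite set $F$ such that $\alpha(\R^N\setminus F)<\delta^q$. Set
\[
\chi:=\sum_{a\in F}\zeta_{a,\varepsilon}+1-\zeta_{0,1/\varepsilon}.
\]
For small $\varepsilon$, we have $0\le\chi\le1$, and $1-\chi\in C_c^\infty$ vanishes near $F$. The measure $|D^sf|$ has no atoms, since $D^{s-1}f\in BV_{\rm loc}$ and $N\ge2$. In view of \eqref{cut}, we may therefore fix $\varepsilon$ so small that
\[
\|\chi f\|_{L^q}+\int\chi\,d|D^sf|+\sum_{j<s}\int|D^jf|\,|D^{s-j}\chi|<\delta .
\]
For large $n$, we then have
\begin{align*}
&\|\chi f_n-w_n\|_{L^q}\le\|\chi f\|_{L^q}+\|(1-\chi)w_n\|_{L^q}\le2\delta,\\
&h_{\chi f_n}(\xi)\le\int\chi\,d|\partial_\xi^sf_n|+C\delta,\qquad h_f(\xi)\le\int(1-\chi)\,d|\partial_\xi^sf_n|+C\delta,\qquad\forall\,\xi\in\Sp.
\end{align*}
The second estimate follows from Leibniz's rule. The third one follows from lower semicontinuity, and is uniform in $\xi$ because both sides are uniformly Lipschitz. Adding them gives $h_f+h_{\chi f_n}\le h_{f_n}+C\delta$. We conclude by letting $\delta\to0$ along a diagonal sequence.
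\end{proof}

\section{Proof of Theorem \ref{T2} for even exponents}\label{s4}

From now on, $p=2$ and $r:=2s\in(2,N)$. Define $f^\sharp$ by $\widehat{f^\sharp}=|\widehat f|^*$, where $^*$ denotes the symmetric decreasing rearrangement. The following P\'olya--Szeg\H o principle does not require $q$ to be even.

\begin{prop}\label{PS}
For each $f\in X\setminus\{0\}$, we have $f^\sharp\in X$ and $\En_{s,2}(f^\sharp)\le\En_{s,2}(f)$. The inequality is strict unless $K_f$ is an ellipsoid.
\end{prop}

\begin{proof}
By \eqref{planch}, $K:=K_f$ is a symmetric convex body. Let $K^*=B(0,\rho)$ have the same volume, and set $m_K(\eta):=\int_K|\xi\cdot\eta|^r\,d\xi$. The Lutwak--Zhang inequality \cite{LZ} states that $|\{m_K\le1\}|\le|\{m_{K^*}\le1\}|$, with equality only if $K$ is an ellipsoid. By homogeneity, there exists $\tau\ge1$ such that $|\{m_K\le t\}|=|\{\tau m_{K^*}\le t\}|$ for all $t>0$, and $\tau>1$ unless $K$ is an ellipsoid. The layer-cake formula then gives $\int m_K|\widehat f|^2\ge\tau\int m_{K^*}(|\widehat f|^*)^2$. Thus $f^\sharp\in X$ and, by \eqref{planch},
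\[
\frac N{N+r}|K|=\int_Kh_f\ge\tau\int_{K^*}h_{f^\sharp}=\tau\,\frac N{N+r}\,b\rho^r|K|,
\]
where $h_{f^\sharp}(\xi)=b|\xi|^r$. By \eqref{vol}, $\En_{s,2}(f^\sharp)^2/\En_{s,2}(f)^2=b\rho^r\le1/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in case (a)]
As observed in \cite{LS}, we have $\|f\|_{L^q}\le\|f^\sharp\|_{L^q}$ when $q$ is even. Indeed, if $\widehat f\in L^1\cap L^\infty$, then $\|f\|_{L^q}^q$ is a constant multiple of the value at $0$ of the $q$-fold convolution of $\widehat f$, and the Brascamp--Lieb--Luttinger inequality \cite{BLL} applies. In general, we truncate $\widehat f$ to the set $\{|\eta|\le n,\ |\widehat f|\le n\}$. The resulting functions, and their rearrangements, converge in $X$ to $f$ and $f^\sharp$.

If $f$ is extremal, then $\En_{s,2}(f^\sharp)\ge S\|f^\sharp\|_{L^q}\ge S\|f\|_{L^q}=\En_{s,2}(f)$. By Proposition \ref{PS}, $K_f$ is an ellipsoid, and Lemma \ref{ell} applies.
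\end{proof}

\section{Proof of Theorem \ref{T2} in the remaining cases}\label{s5}

Fix $f\in X\setminus\{0\}$ and let $h:=h_f$. Let $\nu$ be the finite measure on $\Sp$ such that
\be\label{nu}
\int G\,d\nu=\kappa_s\int_{\R^N}G\,|\widehat f|^2\,d\eta\qquad\text{for each continuous $r$-homogeneous } G.
\ee
Then $h(\xi)=\int|\xi\cdot\eta|^r\,d\nu(\eta)$ is even, convex, of class $C^2$, and positive off the origin. From now on, $\xi$ is a random vector with density proportional to $e^{-h}$, and $\E$ is the expectation. We set
\[
m(\eta):=\E|\xi\cdot\eta|^r,\qquad M:=(\Delta m)\,\Id-2\nabla^2m .
\]
We write $H[y]:=Hy\cdot\bar y$ for a symmetric matrix $H$, $|B|$ for the Hilbert--Schmidt norm, and $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. Integration by parts gives
\be\label{ibp}
\E\,\nabla h\otimes\xi=\Id,\qquad\E(rhG)=(N+d)\,\E G\quad\text{if $G$ is $d$-homogeneous, } d\ge0 .
\ee
In particular, $\int m\,d\nu=\E h=N/r$. We say that $f$ is \emph{normalized} if
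\be\label{norm}
\E\,\frac{\xi\otimes\xi}{|\xi|^2}=\frac{\Id}N,\qquad\E|\xi|^2=N .
\ee
Every $f$ has a normalized image $cf\circ T^{-1}$. Indeed, $T\mapsto\E\log|T\xi|$ has a minimum on $\mathrm{SL}_N$, since it is at least $\log\|T\|+\inf_{\theta\in\Sp}\E\log|\xi\cdot\theta|$. The Euler--Lagrange equation is the first condition for $T\xi$, and the second one determines $c$.

The key result of this section is the following. It does not require $f$ to be extremal.

\begin{prop}\label{key}
Assume (b) or (c), and let $f$ be normalized. Then $M$ is positive definite on $\Sp$ and
\[
\int M^{-1}[\nabla m]\,d\nu\le\frac N{N-r}.
\]
If equality holds, then $h$ is radial.
\end{prop}

To obtain the opposite inequality for extremal functions, we use the quadratic form $\qf(\phi):=\int m|\widehat\phi|^2\,d\eta$ and the functions
\[
\Phi_0(x):=\frac{1-|x|^2}{1+|x|^2},\qquad\Phi_j(x):=\frac{2x_j}{1+|x|^2}\quad(1\le j\le N),\qquad\sum_{j=0}^N\Phi_j^2=1 .
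\]

\begin{lemma}\label{comm}
If $M$ is positive definite on $\Sp$, then, for each $\phi\in X$, we have $\Phi_j\phi\in X$ and
\[
\sum_{j=0}^N\qf(\Phi_j\phi)\le\qf(\phi)+2\int_{\R^N}M^{-1}[\nabla m]\,|\widehat\phi|^2\,d\eta .
\]
\end{lemma}

\begin{proof}
Both $m$ and $M^{-1}[\nabla m]$ are comparable to $|\eta|^r$, so by density we may assume that $\phi$ is a Schwartz function. Let $g$ be the Fourier transform of $\phi/(1+|x|^2)$. The Fourier transforms of $\phi$, $\Phi_0\phi$, and $\Phi_j\phi$ are $g-\Delta g$, $g+\Delta g$, and $2i\partial_jg$. Hence
\[
\sum_j\qf(\Phi_j\phi)-\qf(\phi)=4\int m\big(|\nabla g|^2+\operatorname{Re}\bar g\Delta g\big)=2\int m\,\Delta|g|^2=2\int\Delta m\,|g|^2 .
\]
Integrating by parts, we also have
\[
2\operatorname{Re}\int(\bar g-\Delta\bar g)\,\nabla m\cdot\nabla g=-\int\Delta m\,|g|^2+2\int\nabla^2m[\nabla g]-\int\Delta m\,|\nabla g|^2 .
\]
This may be rewritten as
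\[
\int\Delta m\,|g|^2=\int M^{-1}[\nabla m]\,|\widehat\phi|^2-\int M\big[\nabla g+\widehat\phi\,M^{-1}\nabla m\big],
\]
and the last integral is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in cases (b) and (c), assuming Proposition \ref{key}]
Let $f$ be extremal. We may assume that it is normalized. In polar coordinates, $\qf(\phi)=\kappa_s^{-1}\E h_\phi$ is a fixed multiple of $\int_\Sp h_\phi\,h^{-(N+r)/r}\,d\sigma$. By H\"older's inequality,
\[
\int_\Sp h_\phi\,h^{-(N+r)/r}\,d\sigma\ge\Big(\int_\Sp h^{-N/r}\,d\sigma\Big)^{(N+r)/N}\En_{s,2}(\phi)^2,
\]
with equality for $\phi=f$. Therefore $f$ minimizes $\qf(\phi)/\|\phi\|_{L^q}^2$. Since $q>2$, the second variation gives
\be\label{second}
\qf(\phi)\ge(q-1)\,\qf(f)\,\frac{\int|f|^{q-2}\phi^2}{\int|f|^q}\qquad\text{if }\int|f|^{q-2}f\phi=0 .
\ee

By Hersch's center of mass lemma (see \cite{FL}), a translation and a dilation, which do not change $h$, allow us to assume that $\int\Phi_j|f|^q=0$ for $0\le j\le N$. Here we use that every conformal map of $\Sp^N$ is induced by a translation and a dilation of $\R^N$, followed by an orthogonal map. Summing \eqref{second} over $\phi=\Phi_jf$, we get $\sum_j\qf(\Phi_jf)\ge(q-1)\qf(f)$. By Lemma \ref{comm} and \eqref{nu},
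\[
\int M^{-1}[\nabla m]\,d\nu\ge\frac{q-2}2\int m\,d\nu=\frac r{N-r}\cdot\frac Nr=\frac N{N-r}.
\]
By Proposition \ref{key}, $h$ is radial, and Lemma \ref{ell} applies.
\end{proof}

It remains to prove Proposition \ref{key}. For continuous maps $y,y'$ on $\Sp$, scalar or $\R^N$-valued, set
\begin{align*}
&\Psi_y(\xi):=r\int|\xi\cdot\eta|^{r-2}(\xi\cdot\eta)\,y(\eta)\,d\nu(\eta),\\
&\mathcal C(y,y'):=\int\Delta m\;y\cdot y'\,d\nu-\E\big(|\xi|^2\,\Psi_y\cdot\Psi_{y'}\big).
\end{align*}
The map $\Psi_y$ is odd, $(r-1)$-homogeneous, and of class $C^1$. For each matrix $A$, we have
\be\label{Psi}
\E\,\Psi_y\otimes\xi=\int y\otimes\nabla m\,d\nu,\qquad\Psi_{A\eta}=A\nabla h,\qquad\int A\eta\otimes\nabla m\,d\nu=A,
\ee
where the last identity follows from the first two and \eqref{ibp}.

\begin{lemma}\label{coer}
Assume (b) or (c), and let $f$ be normalized. Then $M$ is positive definite on $\Sp$. If $B$ is a matrix and $e:\Sp\to\R^N$ is continuous with $\int e\otimes\nabla m\,d\nu=0$, then
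\be\label{coereq}
2\int\nabla^2m[B\eta+e]\,d\nu\le(N+r-2)|B|^2+\mathcal C(e,e),
\ee
with equality only if $B=0$ and $\|e\|_\nu=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}, assuming Lemma \ref{coer}]
Set
\[
y:=M^{-1}\nabla m,\quad A:=\int y\otimes\nabla m\,d\nu,\quad\lambda:=\frac{\tr A}N,\quad B:=A-\lambda\,\Id,\quad e:=y-A\eta .
\]
Then $\tr B=0$, $\int e\otimes\nabla m\,d\nu=0$ by \eqref{Psi}, and
\be\label{lam}
\int M^{-1}[\nabla m]\,d\nu=\int M[y]\,d\nu=N\lambda>0 .
\ee
We compute $\int M[y]\,d\nu$ in another way.

Since $\Delta m(\eta)=r(r-1)\E(|\xi|^2|\xi\cdot\eta|^{r-2})$, integration by parts gives, for each $y'$,
\[
\int\Delta m\;A\eta\cdot y'\,d\nu=\E\Big(|\xi|^2\sum_{i,j}A_{ij}\,\partial_j(\Psi_{y'})_i\Big)=\E\big(|\xi|^2A\nabla h\cdot\Psi_{y'}\big)-2\,\E\big(A\xi\cdot\Psi_{y'}\big).
\]
By \eqref{Psi}, it follows that $\mathcal C(A\eta,e)=0$ and $\mathcal C(A\eta,A\eta)=-2|A|^2$. Hence
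\be\label{one}
\int\Delta m\,|y|^2\,d\nu=\E\big(|\xi|^2|\Psi_y|^2\big)-2N\lambda^2-2|B|^2+\mathcal C(e,e).
\ee

Next, let $R:=\Psi_y-\lambda rh\,\xi/|\xi|^2$ and $\mathcal R:=\E(|\xi|^2|R|^2)$. By \eqref{ibp}, \eqref{norm}, and \eqref{Psi},
\[
\E\,R\otimes\xi=B,\qquad\E(rh\,R\otimes\xi)=(N+r)B,\qquad\E\Big((rh)^2\,\frac{\xi\otimes\xi}{|\xi|^2}\Big)=(N+r)\,\Id .
\]
Since $\tr B=0$, expanding the square gives the first relation below. The second one is the Cauchy--Schwarz inequality applied to $\E(rh\,R\cdot B\xi)=(N+r)|B|^2$:
\be\label{two}
\E\big(|\xi|^2|\Psi_y|^2\big)=N(N+r)\lambda^2+\mathcal R,\qquad\mathcal R\ge(N+r)|B|^2 .
\ee

Finally, $\nabla^2m(\eta)\,\eta=(r-1)\nabla m(\eta)$ and $\int(B\eta+e)\cdot\nabla m\,d\nu=\tr B=0$, so that
\be\label{three}
\int\nabla^2m[y]\,d\nu=(r-1)N\lambda^2+\int\nabla^2m[B\eta+e]\,d\nu .
\ee
Combining \eqref{lam}--\eqref{three}, we find
\begin{align*}
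N\lambda={}&N(N-r)\lambda^2+\big(\mathcal R-(N+r)|B|^2\big)\\
&+\Big((N+r-2)|B|^2+\mathcal C(e,e)-2\int\nabla^2m[B\eta+e]\,d\nu\Big).
\end{align*}
Both brackets are nonnegative, so $N\lambda\le N/(N-r)$. In case of equality they vanish, whence $B=0$, $\|e\|_\nu=0$, and $R=0$. Then $\Psi_y=\lambda\nabla h$, so $\nabla h=rh\,\xi/|\xi|^2$, and $h$ is radial.
\end{proof}

The proof of Lemma \ref{coer} uses three known facts about an even log-concave random vector $\xi$ in $\R^N$.
\begin{enumerate}[(F1)]
\item For each $\theta$, the density of $\xi\cdot\theta$ is at most $(\E(\xi\cdot\theta)^2)^{-1/2}$. For $0\le a\le\bar a$, the moment $\E|\xi\cdot\theta|^a$ is comparable to $(\E(\xi\cdot\theta)^2)^{a/2}$, with constants depending only on $\bar a$; see \cite{BGVV}.
\item The Poincar\'e constant $C_P$ of $\xi$ is at most $C\log N\,\sup_{\theta\in\Sp}\E(\xi\cdot\theta)^2$, with $C$ absolute \cite{K}. (The recent dimension-free bound \cite{BKL} is not needed.)
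\item Each $1$-Lipschitz function $F$ satisfies $\Pb(|F-\E F|\ge t)\le Ce^{-ct/\sqrt{C_P}}$ \cite{GM}.
\end{enumerate}
In the next two lemmas, $f$ is normalized, $1<s\le\bar s$, and $\gamma:=1/\bar s$. The positive constants $c,C$ depend only on $\bar s$, and $N$ is large in terms of $\bar s$.

\begin{lemma}\label{est}
For each $\theta\in\Sp$ and $t\geq 0$, we have
\begin{enumerate}[(i)]
\item $c\le\E(\xi\cdot\theta)^2\le C$, $C_P\le C\log N$, and $\Pb\big(\big||\xi|-\sqrt N\big|\ge t\big)\le Ce^{-ct/\sqrt{\log N}}$;
\item $0\le\nabla^2m(\theta)\le C\,\Id$ and $\Delta m(\theta)\ge cN$;
\item $\nu(\Sp)\le CN$ and $\int(\theta\cdot\eta)^2\,d\nu(\eta)\le CN^{1-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{norm} and the Cauchy--Schwarz inequality, $\E|\xi\cdot\theta|\le1$. Then (F1) gives the upper bound, and (F2) the bound on $C_P$. The tail estimate follows from (F3), since $|\E|\xi|-\sqrt N|^2\le\operatorname{Var}|\xi|\le C_P$. The lower bound follows from
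\[
\frac1N=\E\frac{(\xi\cdot\theta)^2}{|\xi|^2}\le\frac2N\,\E(\xi\cdot\theta)^2+\Pb(|\xi|^2<N/2).
\]

(ii) We have $\nabla^2m(\theta)=r(r-1)\E(|\xi\cdot\theta|^{r-2}\xi\otimes\xi)$. The upper bound follows from H\"older's inequality, (F1), and (i). For the lower bound, we restrict the expectation to the event $\{|\xi|^2\ge N/2\}$, whose probability tends to $1$.

(iii) The first bound holds because $\int m\,d\nu=N/r$ and $m\ge c$ on $\Sp$. For the second one, we use an argument of Maurey \cite{M}. Since $h^{1/r}$ is a norm, there exists $z\in\R^N$ such that $z\cdot\theta=h(\theta)^{1/r}$ and $|z\cdot x|^r\le h(x)$ for all $x$. By Clarkson's inequality,
\[
\frac{h(x)+h(x')}2\ge h\Big(\frac{x+x'}2\Big)+h\Big(\frac{x-x'}2\Big)\ge h\Big(\frac{x+x'}2\Big)+\frac{z\cdot(x-x')}2-1 .
\]
The Pr\'ekopa--Leindler inequality and the evenness of $h$ give $\E\cosh(z\cdot\xi)\le3$. By (i), $|z|\le C$, and thus $h(\theta)\le C$. Finally,
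\[
\int(\theta\cdot\eta)^2\,d\nu\le h(\theta)^{2/r}\nu(\Sp)^{1-2/r}\le CN^{1-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gap}
If $u:\Sp\to\R$ is continuous and $\int u\nabla m\,d\nu=0$, then
\[
\mathcal C(u,u)\ge c\,\frac{N^\gamma}{\log N}\,\|u\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
Assume that $\|u\|_\nu=1$, and let $\Psi:=\Psi_u$. By \eqref{Psi}, $\E(\Psi\xi)=0$. Fix a smooth function $\omega_0:[0,\infty)\to[1/4,4]$, equal to the identity on $[1/2,2]$ and constant on $[4,\infty)$, and let $\omega(\xi):=\omega_0(|\xi|^2/N)$. Then $\nabla^2\log\omega\le(C/N)\Id$ and, by Lemma \ref{est} (i),
\be\label{om}
\E(\omega-1)^4\le C\Big(\frac{\log N}N\Big)^2,\qquad\E\big(\omega-|\xi|^2/N\big)^2\le CN^{-6}.
\ee
Set
\[
I:=\E(\omega\Psi^2),\qquad J:=r(r-1)\int u^2\,\E\big(\omega|\xi\cdot\eta|^{r-2}\big)\,d\nu\ge c .
\]
By Minkowski's inequality and Lemma \ref{est}, $(\E\Psi^4)^{1/4}\le C\int|u|\,d\nu\le C\sqrt N$. Hence \eqref{om} gives $\mathcal C(u,u)\ge N(J-I)-C/N$, and it suffices to prove that
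\be\label{goal}
J-I\ge\frac c{N^{1-\gamma}\log N}.
\ee

Let $\mathcal Lw:=\Delta w-\nabla(h-\log\omega)\cdot\nabla w$. This operator is essentially self-adjoint on $C_c^\infty$ in $L^2(\omega e^{-h})$, and its kernel consists of the constants. Since $\Psi$ is odd, there is a sequence of functions $w\in C_c^\infty$ along which $-\mathcal Lw\to\Psi$ in this space (compare \cite{CFM}). Below, $o(1)$ refers to this sequence, $N$ being fixed. Set
\[
a:=\E\big(\omega\,\nabla^2h[\nabla w]\big),\qquad b:=\E\big(\omega|\nabla^2w|^2\big),\qquad P:=\E\big(\omega|\nabla w|^2\big).
\]
Bochner's formula gives
\be\label{boch}
I+o(1)=\E\big(\omega(\mathcal Lw)^2\big)\ge a+b-CP/N .
\ee
Next,
\[
\E(\omega\nabla w)=-\E(\omega\,\xi\,\mathcal Lw)=\E\big((\omega-1)\Psi\xi\big)+o(1).
\]
Testing against unit vectors and using \eqref{om}, we find $|\E(\omega\nabla w)|^2\le CI\log N/N+o(1)$. Since $1/4\le\omega\le4$, the measure $\omega e^{-h}$ has Poincar\'e constant at most $16\,C_P$. Applying the Poincar\'e inequality to each $\partial_iw$, we get
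\be\label{poin}
P\le C\log N\,(b+I/N)+o(1).
\ee
Finally,
\[
I+o(1)=\E(\omega\nabla\Psi\cdot\nabla w)=r(r-1)\int u\;\E\big(\omega\,|\xi\cdot\eta|^{r-2}\,\eta\cdot\nabla w\big)\,d\nu .
\]
We apply the Cauchy--Schwarz inequality in two ways. First, splitting the weight $|\xi\cdot\eta|^{r-2}$ equally gives the bound $\sqrt{Ja}$. Second, putting the whole weight with $u$ gives the bound $C\big(\E\,\omega\int(\eta\cdot\nabla w)^2d\nu\big)^{1/2}$. In view of Lemma \ref{est} (iii), we obtain
\be\label{cs}
2I\le J+a+o(1),\qquad I^2\le CN^{1-\gamma}P+o(1).
\ee
For large $N$, \eqref{boch}--\eqref{cs} imply that
\[
J-I+o(1)\ge b-\frac{CP}N\ge\frac{cP}{\log N}-\frac IN+o(1)\ge\frac{cI^2}{N^{1-\gamma}\log N}-\frac IN+o(1).
\]
If $I\ge J/2$, then $I\ge c$, and this gives \eqref{goal} for large $N$. If $I<J/2$, then \eqref{goal} is clear.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coer}]
\emph{Case (b).} By Lemma \ref{est}, $M\ge(cN-C)\Id$ on $\Sp$, and the left-hand side of \eqref{coereq} is at most $CN^{1-\gamma}|B|^2+C\|e\|_\nu^2$. By Lemma \ref{gap}, applied to each component of $e$, the right-hand side is at least $N|B|^2+cN^\gamma(\log N)^{-1}\|e\|_\nu^2$. The lemma follows for $N\ge N_0(\bar s)$.

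\emph{Case (c).} By case (b) with $\bar s=2$, only finitely many dimensions remain. It therefore suffices to fix $N\ge3$, to consider a sequence of orders $r\downarrow2$ and of normalized functions, and to prove that the conclusion holds along a subsequence. Constants may now depend on $N$.

Some direction has variance at least $1$, so $\Pb(|\xi|\le\delta)\le2\delta$ by (F1). Then \eqref{norm} gives $1/N\le2\delta+\delta^{-2}\E(\xi\cdot\theta)^2$, whence $\E(\xi\cdot\theta)^2\ge c$ for all $\theta\in\Sp$. Thus $m\ge c$ on $\Sp$, and $\nu(\Sp)\le C$. Moreover, $h\ge c$ on $\Sp$, because $\E|\xi|^2=N$ is comparable to the squared diameter of the convex body $K_f$.

After extraction, the measures $\nu$ converge weakly, and $h$ converges locally uniformly to a positive definite quadratic form. By dominated convergence, the limiting Gaussian law satisfies \eqref{norm}. It is therefore the standard one. Consequently,
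\[
\int\eta\otimes\eta\,d\nu\to\tfrac12\Id,\qquad\nabla m\to2\eta\ \text{ and }\ \nabla^2m\to2\,\Id\ \text{ uniformly on }\Sp .
\]
In particular, $M\to2(N-2)\Id$, which is positive definite.

The condition on $e$ now gives $\int e\otimes\eta\,d\nu=o(1)\|e\|_\nu$, where $o(1)$ does not depend on $e$. Since
\[
\Psi_e(\xi)=2\Big(\int e\otimes\eta\,d\nu\Big)\xi+\int\big(r|\xi\cdot\eta|^{r-2}-2\big)(\xi\cdot\eta)\,e\,d\nu,
\]
we also have $\E(|\xi|^2|\Psi_e|^2)=o(1)\|e\|_\nu^2$. Hence the two sides of \eqref{coereq} are, respectively,
\[
(2+o(1))|B|^2+(4+o(1))\|e\|_\nu^2\qquad\text{and}\qquad(N+o(1))|B|^2+(2N+o(1))\|e\|_\nu^2 .
\]
As $N\ge3$, the proof is complete.
\end{proof}

\end{document}
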